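\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\low}{low}
\newcommand{\build}{\textsc{Build}}
\newcommand{\update}{\textsc{Update}}

\title{Fully-Dynamic Sorting by Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully-dynamic sorting, up to $n$ real numbers are kept in an array of $n$ cells under insertions and deletions. The aim is to keep the total difference between neighboring elements small while moving few of them. Azar, Bhore, Dey, Panigrahi, Vardi, and Zhang recently obtained a deterministic algorithm with competitive ratio $O(\log^2 n)$ and amortized recourse $O(\log^4 n)$. We give a short, self-contained proof of their theorem, which also lowers the recourse to $O(\log^2 n)$. The algorithm splits the elements at the median, lays out both halves recursively, and interleaves the two layouts according to an explicit formula.
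\end{abstract}

\section{Introduction}

A sorted array with no spare cells is expensive to maintain, since one update can displace every element. It is therefore natural to settle for an array that is nearly sorted. The \emph{online sorting} problem of Aamand \emph{et al.}~\cite{AABK23} measures the disorder of an array by the sum of absolute differences between neighboring elements. In its \emph{fully-dynamic} version, due to Azar \emph{et al.}~\cite{ABDPVZ26}, elements both arrive and depart, and the algorithm may move stored elements. These moves are called \emph{recourse}.

The main theorem of~\cite{ABDPVZ26} is that competitive ratio $O(\log^2 n)$ can be achieved deterministically with $O(\log^4 n)$ amortized recourse. Its proof uses a recursive structure with ordering invariants that link different levels, four operations for routing an empty cell through this structure, a repair procedure, and a second structure that accommodates insertions. This raises a question:
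\begin{quote}
\emph{Is there a direct way to keep a full array nearly sorted with poly-logarithmic recourse?}
\end{quote}

\subsection{Our Results}

We give such a construction. It proves the main theorem of~\cite{ABDPVZ26} (Theorem~1 there) and saves a factor of $\log^2 n$ in the recourse.

\begin{theorem}\label{thm:main}
Fully-dynamic sorting in an array of $n$ cells, under any sequence of insertions and deletions, has a deterministic $O(\log^2 n)$-competitive algorithm whose amortized recourse per update is $O(\log^2 n)$.
\end{theorem}

The algorithm only compares elements, and it needs no advance knowledge of $n$ or of the range of values. It always stores the elements in a prefix of the array, without gaps.

\subsection{Our Techniques}

Suppose the smaller half of the elements has been arranged in a list $L$, and the larger half in a list $R$. The obvious way to combine them is to write $L$ followed by $R$. But then any change in the length of $L$ shifts all of $R$.

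Instead, we cut each list into $O(\log n)$ pieces, whose size bounds halve toward the end of the list, and we alternate the pieces of $L$ and $R$. Now \emph{both} lists end near the end of the combined list, so either can grow or shrink cheaply. The cut at distance about $2^j$ from the end is repositioned once every $2^j$ updates, which disturbs $O(2^j)$ positions. This adds $O(\log n)$ amortized recourse. The alternation also adds little disorder. For any threshold, one of the two lists lies entirely on one side of it, so the pieces of that list add only $O(\log n)$ crossings of the threshold.

We apply this step at every node of a balanced search tree. Both overheads add up along a single root-to-leaf path, which gives the two $O(\log^2 n)$ bounds. Insertions and deletions are handled by the same rule.

\subsection{Related Work}

\paragraph{Online and Fully-Dynamic Sorting.}
For insertions without recourse, the optimal competitive ratio in an array of $n$ cells is $\Theta(\sqrt n)$~\cite{AABK23,ABBKK24}. The work closest to ours is~\cite{ABDPVZ26}. We take from it the model, the analysis of cost through threshold crossings, and the aim of confining changes in length to the end of the array. That paper also proves a lower bound, and gives tradeoffs for the insertion-only and extra-space settings. We do not revisit those results.

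\paragraph{Data Structuring Techniques.}
Our ingredients have classical sources. Keeping zones of doubling size next to the active end of a list, and refreshing them on a binary schedule, is the idea behind the tape simulations of Hennie and Stearns~\cite{HS66} and of Pippenger and Fischer~\cite{PF79}. The same schedule drives the logarithmic method~\cite{BS80} and the suffix rebuilding in~\cite{ABDPVZ26}. We keep the tree balanced by partial rebuilding~\cite{Ove83,And89}. Describing a sequence as a recursive merge of its small and large elements is the viewpoint of wavelet trees~\cite{GGV03}. Our contribution is to \emph{choose} these merges so that they alternate rarely and change only near the end. No result from any of these papers is needed in the proof.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:interleave} defines and analyzes the interleaving of two lists, and Section~\ref{sec:tree} uses it to prove Theorem~\ref{thm:main}.

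\section{Preliminaries}\label{sec:prelim}

The array has $n\ge2$ cells and starts empty. An \emph{update} inserts or deletes one real-valued element, and at most $n$ elements are present at once. Elements of equal value are distinct objects; when sorting or searching, we order them by arrival time. Logarithms are to base $2$.

\paragraph{Cost.}
Let $X=(x_1,\dots,x_N)$ list the stored elements from left to right. Its cost is $\cost(X)=\sum_{i<N}|x_{i+1}-x_i|$, and the least cost of any arrangement is $\OPT(X)=\max X-\min X$. Both are $0$ if $N\le1$. An algorithm is $C$-competitive if $\cost(X)\le C\cdot\OPT(X)$ after every update.

An adjacent pair \emph{crosses} a threshold $z\in\mathbb R$ if exactly one of its two values exceeds $z$. Let $\cross_z(X)$ count these pairs. The pair $x_i,x_{i+1}$ crosses an interval of thresholds of length $|x_{i+1}-x_i|$, contained in $[\min X,\max X]$. Hence
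\begin{equation}\label{eq:cross}
\cost(X)=\int_{\min X}^{\max X}\cross_z(X)\,dz\;\le\;\OPT(X)\cdot\max_z\,\cross_z(X).
\end{equation}

\paragraph{Recourse.}
The recourse of an update counts the elements that are present both before and after it, but in different cells. Amortized recourse is total recourse divided by the number of updates.

For lists $X$ and $X'$, let $\Delta(X,X')$ be the number of positions at which they differ, where the shorter list is padded with blanks. Suppose the first cells of the array hold $X$ before an update and $X'$ after it. Then the recourse is at most $\Delta(X,X')$, because the lists differ at the new position of each moved element.

For an integer $t\ge1$, we write $\low(t)$ for the largest power of two that divides $t$.

\section{Interleaving Two Lists}\label{sec:interleave}

Fix an integer $k\ge0$. In this section, $L$ and $R$ are lists that evolve over times $t=0,1,2,\dots$, with $t<2^k$, under two conditions:
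\begin{itemize}
\item[(i)] At time $0$, each list has length at least $2^k$.
\item[(ii)] From time $t-1$ to time $t$, only one list changes. Its length changes by one, and its entries may change arbitrarily.
\end{itemize}

\subsection{Description of the Interleaving}

Let $X$ be either of the two lists, and let $s(t)$ be its length at time $t$. Write $t^{(j)}=2^j\lfloor t/2^j\rfloor$ for $t$ rounded down to a multiple of $2^j$. The \emph{cuts} of $X$ at time $t$ are
\[
c_j(t)=s\bigl(t^{(j)}\bigr)-2^j+1\quad(0\le j\le k),\qquad c_{k+1}(t)=0.
\]
In words, every $2^j$ steps, cut $j$ is placed $2^j-1$ entries before the end of the list. The \emph{piece} $X_j$ consists of the current entries of $X$ in positions $c_{j+1}(t)+1,\dots,c_j(t)$. A piece may be empty.

\begin{claim}\label{cl:pieces}
At all times, $X$ is the concatenation $X_kX_{k-1}\cdots X_0$, and $|X_j|\le2^{j+1}$ for every $j<k$.
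\end{claim}

\begin{proof}
We have $c_0(t)=s(t)$. Since $t^{(k)}=0$, condition (i) gives $c_k(t)=s(0)-2^k+1>0$. For $j<k$, the times $t^{(j)}$ and $t^{(j+1)}$ differ by at most $2^j$, so condition (ii) gives
\[
c_j(t)-c_{j+1}(t)=2^j+s\bigl(t^{(j)}\bigr)-s\bigl(t^{(j+1)}\bigr)\in[0,2^{j+1}].
\]
Thus the cuts are in order, and the pieces have the stated sizes.
\end{proof}

The \emph{interleaving} of $L$ and $R$ at time $t$ is the list
\[
M=L_kR_k\;L_{k-1}R_{k-1}\;\cdots\;L_0R_0 .
\]
Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tabular}{c|cc|c|c|c}
$t$ & $|L|$ & $|R|$ & $L_2R_2$ & $L_1R_1$ & $L_0R_0$\\ \hline
$0$ & $8$ & $8$ & $\ell_1\cdots\ell_5\;r_1\cdots r_5$ & $\ell_6\,\ell_7\;r_6\,r_7$ & $\ell_8\;r_8$\\
$1$ & $7$ & $8$ & $\ell_1\cdots\ell_5\;r_1\cdots r_5$ & $\ell_6\,\ell_7\;r_6\,r_7$ & $r_8$\\
$2$ & $6$ & $8$ & $\ell_1\cdots\ell_5\;r_1\cdots r_5$ & $r_6\,r_7$ & $\ell_6\;r_8$\\
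$3$ & $6$ & $9$ & $\ell_1\cdots\ell_5\;r_1\cdots r_5$ & $r_6\,r_7$ & $\ell_6\;r_8\,r_9$
\end{tabular}
\caption{The interleaving for $k=2$, as $L$ shrinks twice and then $R$ grows. Here $\ell_i$ and $r_i$ denote the current $i$th entries of $L$ and $R$.}
\label{fig:example}
\end{figure}

\subsection{Cost and Recourse of the Interleaving}

We first show that interleaving adds few crossings.

\begin{lemma}\label{lem:cross}
If no value in $L$ exceeds a value in $R$, then for every threshold $z$,
\[
\cross_z(M)\le\max\{\cross_z(L),\cross_z(R)\}+2(k+1).
\]
\end{lemma}

\begin{proof}
Either all values in $L$ are at most $z$, or all values in $R$ exceed $z$. So one of the lists has no crossing inside any of its $k+1$ pieces. We obtain $M$ by inserting these pieces into the other list. Each insertion adds at most two crossings, one at each end of the piece.
\end{proof}

Next, we show that a change to either list passes to $M$ with only an additive overhead.

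\begin{lemma}\label{lem:move}
Suppose the step from time $t-1$ to time $t$ changes one of the two lists from $X$ to $X'$, and the interleaving from $M$ to $M'$. Then
\[
\Delta(M,M')\le\Delta(X,X')+8\low(t).
\]
\end{lemma}

\begin{proof}
Write $\low(t)=2^r$, and note that $r<k$ because $t<2^k$. For $j>r$ we have $(t-1)^{(j)}=t^{(j)}$, so cut $j$ does not move in either list. The pieces of index greater than $r$ therefore fill prefixes of $M$ and $M'$ of the same length. Each position of this prefix copies the same position of the same list before and after the step, and no position is copied twice. So $M$ and $M'$ differ in at most $\Delta(X,X')$ positions of the prefix.

Beyond the prefix lie the pieces of index at most $r$. By Claim~\ref{cl:pieces}, these have at most $2\sum_{j=0}^r2^{j+1}<8\cdot2^r$ entries in total, both in $M$ and in $M'$.
\end{proof}

\section{Fully-Dynamic Sorting (The Interleaving Tree)}\label{sec:tree}

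\subsection{Description of the Tree}

We maintain a binary search tree with the elements at its leaves. Every node $v$ has a list $A_v$ of the elements in its subtree. The array holds the list of the root in its first cells. All other lists are bookkeeping, and changing them costs nothing in itself.

\paragraph{The $\build(S)$ operation.}
Create a node $v$ for the set $S$, record its initial size $m_v=|S|$, and set its \emph{clock} $t_v$ to $0$.
\begin{itemize}
\item If $m_v\le3$, then $v$ is a leaf. Set $k_v=0$, and let $A_v$ be $S$ in sorted order.
\item Otherwise, set $k_v=\lfloor\log(m_v/4)\rfloor$. The \emph{pivot} of $v$ is the $\lfloor m_v/2\rfloor$th smallest element of $S$. Recursively build the left child on the elements up to and including the pivot, and the right child on the rest. From now on, $A_v$ is the interleaving of the lists of the two children, with parameter $k_v$, at time $t_v$.
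\end{itemize}
The pivot is kept as a search key even if its element is later deleted. The algorithm starts from $\build(\emptyset)$.

\paragraph{The $\update(v,x)$ operation.}
To insert or delete $x$, call this operation at the root. It first increments $t_v$, and then proceeds as follows.
\begin{itemize}
\item If $t_v=2^{k_v}$, \emph{rebuild} $v$: discard its subtree and replace it by $\build(S)$, where $S$ is the set of elements of the subtree after inserting or deleting $x$. All nodes of the replacement count as new nodes.
\item Otherwise, recurse on the left child if $x$ is at most the pivot, and on the right child if not. Then recompute the interleaving $A_v$.
\end{itemize}
A leaf is rebuilt on its first visit, so every update ends with exactly one rebuild, and the lists of leaves are always sorted.

Section~\ref{sec:interleave} applies to every internal node $v$ until it is discarded. Indeed, $t_v<2^{k_v}$ between updates. Condition (i) holds because $\lfloor m_v/2\rfloor\ge2^{k_v}$. Condition (ii) holds because the lists of the children change only when $t_v$ is incremented, and then exactly one of them gains or loses an element. When a child is rebuilt, the list of its replacement is simply the next version of $L$ or $R$.

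Since $m_v\le n$, every node satisfies $k_v+1\le\log n$. The rebuilds also keep the tree shallow.

\begin{claim}\label{cl:height}
At all times, every root-to-leaf path has at most $h=O(\log n)$ nodes.
\end{claim}

\begin{proof}
Let $u$ be a child of $v$. When $u$ was created, at most $2^{k_v}-1$ updates had passed through $v$. Hence
\[
m_u\le\lceil m_v/2\rceil+2^{k_v}-1\le\tfrac34m_v.
\]
The claim follows, since $m_v\le n$ at the root and $m_v\ge4$ at every internal node.
\end{proof}

\subsection{Cost Bound}

Fix a threshold $z$. The list of a leaf is sorted, so it crosses $z$ at most once. At an internal node $v$, the pivot separates the elements of the two children. By Lemma~\ref{lem:cross}, $\cross_z(A_v)$ therefore exceeds the larger of the children's crossing counts by at most $2(k_v+1)\le2\log n$. By induction up the tree, the list of the root crosses $z$ at most $2h\log n$ times. By~\eqref{eq:cross}, the competitive ratio is at most $2h\log n=O(\log^2n)$.

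\subsection{Recourse Bound}

Whenever an update visits a node and increments its clock to $t$, charge $9\low(t)$ to that node. We show that the charges cover the recourse, and then bound their sum.

An update ends by rebuilding some node $v$, whose clock has reached $t=2^{k_v}=\low(t)$. By the choice of $k_v$, we have $m_v<8\cdot2^{k_v}$. So both $A_v$ and the list that replaces it have at most $m_v+2^{k_v}<9\low(t)$ entries, and the charge to $v$ covers the number of positions where they differ. By Lemma~\ref{lem:move}, on passing to each successive ancestor of $v$, the number of differing positions grows by at most the charge to that ancestor. On reaching the root, we find that the recourse of the update is at most the sum of its charges.

Now consider a node $v$ that is visited $T$ times in all. Then $T\le2^{k_v}$, and its total charge is
\[
9\sum_{t=1}^{T}\low(t)\;\le\;9\sum_{j=0}^{k_v}2^j\left\lfloor\frac{T}{2^j}\right\rfloor\;\le\;9(k_v+1)\,T\;\le\;9\,T\log n.
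\]
By Claim~\ref{cl:height}, a sequence of $U$ updates makes at most $hU$ visits. Its total recourse is thus at most $9hU\log n=O(U\log^2n)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Closing Remarks}

Each bound in Theorem~\ref{thm:main} is the depth of the tree times the overhead of one interleaving. A gap remains to the lower bound of~\cite{ABDPVZ26}, which states that deterministic algorithms with a poly-logarithmic competitive ratio need $\Omega(\sqrt{\log n})$ amortized recourse. Our construction also leaves open the questions raised there about a constant competitive ratio with poly-logarithmic recourse, and about worst-case recourse. For the latter, one would have to spread both the movement of the cuts and the rebuilds over many updates.

\end{document}
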